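\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\core}{\mathrm{core}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title{The optimal index in Olshanskii's theorem on pairs of subgroups in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ be subgroups of infinite index in a free group $F$ of rank $r\ge 2$ whose Stallings cores have $n$ and $m$ vertices. We prove that $B$ has a subgroup $H$ of index at most $n+2^{m-1}$ such that $\langle A,H\rangle$ has infinite index in $F$, and that this bound is attained for all $r$, $n$ and $m$. We also construct a faithful highly transitive action of $F$ of maximal growth in which every finitely generated subgroup of infinite index has only finite orbits. These results settle two problems of Olshanskii. Finally, we determine, in the logarithmic scale, how small such finite orbits can be in one infinite transitive action.
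\end{abstract}

{\bf Key words:} free group, coset graph, highly transitive action, maximal growth

\medskip

{\bf AMS Mathematical Subject Classification: 20E05, 20E07, 20B22, 20F69}

\section{Introduction}

Two finitely generated subgroups $A$ and $B$ of infinite index in a free group $F$ may well generate $F$. Olshanskii \cite[Theorem 1.1]{O} proved that, nevertheless, $B$ always has a subgroup $H$ of finite index such that $\langle A,H\rangle$ has infinite index in $F$. The case of cyclic $B$ is due to Bahturin and Olshanskii \cite{BO}. Shusterman \cite{Sh} extended the theorem to finitely generated subgroup separable groups of positive rank gradient.

Neither \cite{O} nor \cite{Sh} states a bound for $[B:H]$. The closing remark of \cite{O} points out that the bounds which can be extracted from the proof are very crude, and asks for realistic estimates in terms of the graphs of $A$ and $B$. We find the exact answer. Throughout, $F=F(X)$ has finite rank $r\ge2$, and $\|A\|$ denotes the number of vertices in the Stallings core of a subgroup $A$ with respect to $X$.

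\begin{theorem}\label{main}
(a) Let $A$ and $B$ be finitely generated subgroups of infinite index in $F$, and put $n=\|A\|$, $m=\|B\|$. Then $B$ has a subgroup $H$ with
$$[B:H]\le n+2^{m-1}$$
such that $\langle A,H\rangle$ has infinite index in $F$. More precisely, $H=B\cap L$, where $L$ has infinite index in $F$, contains $A$ as a free factor, and satisfies $\|L\|\le n+2^m-1$.

Given a finite set $S\subset F\setminus A$, one can also have $L\cap S=\emptyset$, after replacing $n$ by $n+\sum_{s\in S}|s|$ in both bounds.

(b) For all $r\ge 2$ and $n,m\ge1$, there are subgroups $A,B$ of infinite index in $F$ with $\|A\|=n$, $\|B\|=m$ and the following property. If $L\ge A$ has infinite index in $F$ and $B\cap L$ has finite index in $B$, then
$$[B:B\cap L]\ge n+2^{m-1}\quad\text{and}\quad \|L\|\ge n+2^m-1 .$$
\end{theorem}

Taking $L=\langle A,H\rangle$ in (b), we see that the bound for $[B:H]$ cannot be lowered for any value of the parameters. Moreover, neither $n$ nor $m$ can be replaced by the rank of the corresponding subgroup, even at the cost of a worse function (Proposition \ref{rank}). Theorem \ref{main} is proved in Section \ref{s3}, without using the theorems of \cite{O} and \cite{Sh}.

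The main application in \cite{O} is an action of $F$ on an infinite set such that
\begin{enumerate}
\item[(1)] the action is {\it highly transitive}, i.e., $k$-transitive for every $k\ge 1$;
\item[(2)] all orbits of every finitely generated subgroup of infinite index are finite.
\end{enumerate}
Every action with these two properties is faithful \cite[Corollary 1.2]{O}. The other problem left open in \cite{O}, which goes back to \cite{BO}, is whether a transitive action with property (2) can have maximal growth. This was known when (2) is required only for cyclic subgroups (\cite{BO}; see \cite{C} for hyperbolic groups). In Section \ref{s4} we give a positive answer.

For a subgroup $R\le F$, let $s_R(t)$ be the number of vertices at distance $t$ from the base point in the coset graph of $R$, and let $s(t)=2r(2r-1)^{t-1}$ be the size of the sphere in $F$ ($t\ge1$). The ratio $s_R(t)/s(t)$ does not increase with $t$. We call its limit $\rho(R)$ the {\it density} of the action on the cosets of $R$. If $\rho(R)>0$, then this action has {\it maximal growth} in the sense of \cite{BO}: the ball of radius $t$ has at least $c(2r-1)^t$ points for some constant $c>0$.

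\begin{theorem}\label{growth}
Let $A$ be a finitely generated subgroup of infinite index in $F$, and let $\varepsilon>0$. There is a subgroup $R\ge A$ of infinite index such that the action of $F$ on the cosets of $R$ has properties (1) and (2), and $\rho(R)\ge\rho(A)-\varepsilon$. In particular (for $A=\{1\}$), there are actions of maximal growth with properties (1) and (2), and their density can be arbitrarily close to $1$.
\end{theorem}

The bound for $\|L\|$ in Theorem \ref{main} is additive in $n$, so it behaves well under iteration. This leads to a quantitative form of property (2). Let $\omega_R(m)$ be the maximum of $[B:B\cap R]$ over all subgroups $B$ of infinite index in $F$ with $\|B\|\le m$. Thus $\omega_R(m)$ is the largest size of an orbit of the base point under such a subgroup.

\begin{theorem}\label{orbits}
(a) There is a subgroup $R$ of infinite index in $F$ such that the action on its cosets has properties (1) and (2), and $\omega_R(m)\le 2^{(r+4)m}(m!)^{r-1}$ for all $m\ge 1$. So $\log\omega_R(m)\le (r-1)m\log m+O(m)$.

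(b) Every subgroup $R$ of infinite index in $F$ satisfies
$$\log\omega_R(m)\ge (r-1)m\log m-O(m\log\log m).$$
The implied constants depend on $r$ only.
\end{theorem}

Our tool is a marking of the vertices of a graph by sets of vertices of the core of $B$. It is a way of recording Stallings' pullback \cite{S}, and it resembles the power set construction for automata \cite{RS}. Subsets were used to extend partial automorphisms of graphs by Herwig and Lascar \cite{HL}; exponential lower bounds for that problem are given in \cite{BCHK}. In Section \ref{s4} we follow the scheme of \cite{BO} and \cite{O}, where the stabilizer is built as an ascending union of finitely generated subgroups. The idea of losing a summable amount of density along the way comes from \cite{BO}.

\section{Preliminaries: graphs, cores, and markings}\label{s2}

In this paper a {\it graph} has edges labeled by letters of $X^{\pm1}$, the inverse of an $x$-edge is an $x^{-1}$-edge, and for each $x\in X^{\pm 1}$ at most one $x$-edge starts at any vertex. A vertex at which some $x$-edge is missing is a {\it deficit} vertex. A graph without deficit vertices is {\it complete}. A word $w$ is {\it readable} from a vertex $u$ if some path starting at $u$ has label $w$; the end of this path is denoted by $uw$.

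If $\Delta$ is a connected graph with base point $o$, then the labels of closed paths at $o$ represent a subgroup $\pi(\Delta)\le F$. The coset graph $\Gamma(L)$ of a subgroup $L$ has the right cosets of $L$ as vertices, and $o=L$. It is complete, and $\pi(\Gamma(L))=L$. The subgraph $\core(L)$ is the union of $o$ and all reduced closed paths at $o$. It is finite if and only if $L$ is finitely generated. The following facts are standard (see \cite{S} and \cite[Section 2]{O}).

\begin{lemma}\label{std}
Let $\Delta$ be a connected graph with base point $o$, and let $L=\pi(\Delta)$.

(a) $\Delta$ is a subgraph of $\Gamma(L)$ containing $\core(L)$. One obtains $\Gamma(L)$ from $\Delta$ by adding each missing edge with an infinite tree hanging on it. So a reduced path which starts in $\Delta$ and leaves $\Delta$ moves away from $\Delta$ from then on.

(b) If $\Delta$ is finite, then $L$ has infinite index in $F$ if and only if $\Delta$ has a deficit vertex.

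(c) If $\Delta'\subset\Delta$ is a connected subgraph containing $o$, then $\pi(\Delta')$ is a free factor of $L$.

(d) If $\Delta$ is finite and all its vertices have degree at least $2$, then $\Delta=\core(L)$.
\end{lemma}

We call a graph {\it deficient} if it is finite and connected, has a base point, and has a deficit vertex.

\begin{lemma}\label{escape}
Let $\Delta$ be a deficient graph with $n$ vertices, viewed inside $\Gamma=\Gamma(\pi(\Delta))$, and let $Z$ be a set of its vertices. There is a reduced word $w$ of length at most $n|Z|$ such that $zw\notin\Delta$ for all $z\in Z$.
\end{lemma}

\proof Let $w$ be a reduced word and suppose that $zw\in\Delta$ for some $z\in Z$. If $w$ is nonempty, remove from $\Gamma$ the last edge of the path from $z$ labeled by $w$, together with its inverse. The component of $zw$ remains infinite. Indeed, $\Gamma$ is infinite, and a finite component would have one vertex of degree $2r-1$ and all others of degree $2r$, whereas the sum of degrees must be even. So this component contains a simple path of length at most $n$ from $zw$ to a vertex outside $\Delta$. If $w'$ is its label, then $ww'$ is reduced and $zww'\notin\Delta$. By Lemma \ref{std}(a), $z'w\notin\Delta$ implies $z'ww'\notin\Delta$ for $z'\in Z$. Starting with the empty word, we finish in at most $|Z|$ steps.
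\endproof

Now fix a finite connected graph $\cB$ with vertex set $V$ and base point $\beta$, and put $B=\pi(\cB)$. For $x\in X^{\pm1}$, let $D_x$ be the set of vertices of $\cB$ at which an $x$-edge starts. Then $v\mapsto vx$ is a bijection $D_x\to D_{x^{-1}}$. For $T\subset V$, put
$$T\cdot x=\{vx: v\in T\cap D_x\}.$$
A {\it marking} of a graph $\Delta$ assigns a set $\sigma(u)\subset V$, the {\it mark}, to each vertex $u$, so that for every $x$-edge from $u$ to $u'$
\begin{equation}\label{mark}
v\in\sigma(u)\iff vx\in\sigma(u')\qquad\text{for all } v\in D_x .
\end{equation}
Equivalently, $\sigma(u)\cdot x=\sigma(u')\cap D_{x^{-1}}$. This condition is the same for an edge and for its inverse. The edge is {\it active} if $\sigma(u)\cap D_x\ne\emptyset$. The inverse of an active edge is active, so no active edge is incident to a vertex with empty mark. A marked graph with base point $o$ is {\it saturated} if $\beta\in\sigma(o)$ and an $x$-edge starts at $u$ whenever $\sigma(u)\cap D_x\neq\emptyset$.

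\begin{lemma}\label{sat}
Let $\Delta$ be a connected saturated marked graph. Then every word readable from $\beta$ in $\cB$ is readable from $o$ in $\Delta$, and $[B:B\cap\pi(\Delta)]$ is at most the number of vertices whose marks contain $\beta$.
\end{lemma}

\proof Induction on the length shows that a word $w$ readable from $\beta$ is readable from $o$, and that $\beta w\in\sigma(ow)$. So every vertex of the orbit $oB$ in $\Gamma(\pi(\Delta))$ lies in $\Delta$ and has $\beta$ in its mark. This orbit has $[B:B\cap \pi(\Delta)]$ elements.
\endproof

\begin{lemma}\label{can}
For any subgroup $L\le F$, the rule
$$\sigma(u)=\{\beta w:\ w \text{ is readable from }\beta\text{ in }\cB\text{ and } ow=u\}$$
defines a marking of $\Gamma(L)$. Each $v\in V$ belongs to the marks of exactly $[B:B\cap L]$ vertices.
\end{lemma}

\proof To verify (\ref{mark}), append $x$ or $x^{-1}$ to $w$. The vertices whose marks contain $\beta$ form the orbit $oB$. Since each letter permutes the vertices of $\Gamma(L)$, it follows from (\ref{mark}) that adjacent vertices of $\cB$ belong to equally many marks.
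\endproof

We call this marking {\it canonical}. In its definition one may take $w$ to be reduced.

\section{Key lemmas and proof of Theorem \ref{main}}\label{s3}

The first lemma is a marked version of the usual completion of a finite graph to a covering.

\begin{lemma}\label{compl}
Let $\Delta$ be a finite marked graph, not necessarily connected, in which the number of vertices with mark $T$ depends only on $|T|$. Then one can add edges to $\Delta$ to get a complete marked graph $\overline\Delta$ with the following property.

$(*)$ Let $x\in X^{\pm1}$. Suppose that in $\Delta$ no $x$-edge starts at $u$, no $x$-edge ends at $u'$, and $\sigma(u)\cdot x=\sigma(u')\cap D_{x^{-1}}$. Then $u$ and $u'$ lie in the same component of $\overline\Delta$.
\end{lemma}

\proof For $x\in X$ and $U\subset D_x$, consider the sets of vertices
$$P=\{u:\sigma(u)\cap D_x=U\},\qquad Q=\{u':\sigma(u')\cap D_{x^{-1}}=U\cdot x\}.$$
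Extend the map $v\mapsto vx$ to a permutation of $V$. It takes the sets $T$ with $T\cap D_x=U$ bijectively to the sets $T'$ with $T'\cap D_{x^{-1}}=U\cdot x$, and it preserves cardinalities. Hence $|P|=|Q|$. Let $P^\circ\subset P$ consist of the vertices at which no $x$-edge of $\Delta$ starts, and let $Q^\circ\subset Q$ consist of those at which no $x$-edge ends. By (\ref{mark}), an $x$-edge starts in $P$ if and only if it ends in $Q$. So $|P^\circ|=|Q^\circ|$.

For each pair $(x,U)$, choose a bijection $P^\circ\to Q^\circ$ and draw the corresponding $x$-edges and their inverses. The result is a complete marked graph. Let $\overline\Delta$ be such a graph with the least possible number of components.

Suppose that two new $x$-edges $u_1\to u_1'$ and $u_2\to u_2'$, with $u_1,u_2$ in the same set $P^\circ$, lie in different components. Each of them lies on a cycle of $x$-edges, because $\overline\Delta$ is finite and complete. So their removal disconnects neither component. Replacing them by $u_1\to u_2'$ and $u_2\to u_1'$ merges the two components, contrary to minimality. Therefore $P^\circ\cup Q^\circ$ lies in one component. This is $(*)$ for $x\in X$. For inverse letters, interchange $u$ and $u'$.
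\endproof

\begin{lemma}\label{up}
Let $\cA$ and $\cB$ be deficient graphs with $n$ and $m$ vertices. Then $\cA$ is a subgraph, with the same base point, of a deficient graph $\Delta$ with at most $n+2^m-1$ vertices. This graph has a saturated marking in which $\beta$ belongs to the marks of at most $n+2^{m-1}$ vertices.
\end{lemma}

\proof Give every vertex of $\cA$ the mark $V$. This is a marking of $\cA$. For each subset $T\subset V$, including $\emptyset$ and $V$, add one isolated vertex $u_T$ with mark $T$. Now $V$ is the mark of $n+1$ vertices, and every other set is the mark of one vertex. Let $\overline\Delta$ be given by Lemma \ref{compl}.

We claim that $o$ and $u_\emptyset$ lie in the same component of $\overline\Delta$. By $(*)$, the vertex $u_T$ is connected to $u_{T\cdot x}$ for all $T\subset V$ and $x\in X^{\pm1}$. The operations $T\mapsto T\cdot x$ never increase $|T|$. If $T\neq\emptyset$, then a suitable sequence of them decreases $|T|$: follow a path in $\cB$ from a point of $T$ to a deficit vertex, and then apply a letter missing at that vertex. Hence every $u_T$ is connected to $u_\emptyset$. Finally, some vertex of $\cA$ lacks an $x$-edge for some $x$. By $(*)$, this vertex is connected to $u_{V\cdot x}$. Since $\cA$ is connected, the claim follows.

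Delete $u_\emptyset$ and the edges incident to it, and let $\Delta$ be the component of $o$ in what remains. Then $\cA\subset\Delta$, and $\Delta$ has a deficit vertex by the claim. No active edge was deleted, so $\Delta$ is saturated. There are $2^m-1$ nonempty subsets of $V$, and $2^{m-1}$ of them contain $\beta$. This gives both bounds.
\endproof

For the lower bound we fix two different letters $x,y\in X$ and define two graphs, each with base point $1$.
\begin{itemize}
\item $\cA_n$ has vertices $1,\dots,n$ and $x$-edges $i\to i+1$ for $i<n$. Every letter of $X\setminus\{x\}$ labels a loop at every vertex.
\item $\cB_m$ has vertex set $V=\{1,\dots,m\}$ and $y$-edges $i\to i+1$ for $i<m$. The letter $x$ fixes $m$ and acts as the cycle $(1\,2\,\dots\,m-1)$ on the other vertices. Every letter of $X\setminus\{x,y\}$ labels a loop at every vertex.
\end{itemize}
Both graphs are deficient, and all their vertices have degree at least $2$.

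\begin{lemma}\label{conn}
Let $\sim$ be the equivalence relation on subsets of the vertex set of $\cB_m$ generated by $T\sim T\cdot z$ for $z\in X^{\pm1}$ and $T\subset D_z$. Then any two nonempty subsets of the same cardinality are equivalent.
\end{lemma}

\proof Let the cardinality be $k$. We may assume that $1\le k\le m-1$. Put $V'=V\setminus\{m\}$. We claim that
\begin{equation}\label{swap}
T\sim (T\setminus\{i\})\cup\{m\}\qquad\text{whenever } i\in T\subset V'.
\end{equation}
Applying a power of $x$ to both sides, we may assume that $i=m-1$. The letters $x$ and $y$ agree on $1,\dots,m-2$, and $(m-1)y=m=mx$. So $T\cdot y=((T\setminus\{i\})\cup\{m\})\cdot x$, which proves (\ref{swap}).

By (\ref{swap}), two $k$-subsets of $V'$ with $k-1$ common elements are equivalent. Hence all $k$-subsets of $V'$ are equivalent. Since $k\le m-1$, every $k$-subset containing $m$ occurs on the right side of (\ref{swap}).
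\endproof

{\bf Proof of Theorem \ref{main}.} (a) Let $\cB=\core(B)$. Let $\cA\subset\Gamma(A)$ be the union of $\core(A)$ and the paths from $o$ labeled by the reduced words $s\in S$ (take $S=\emptyset$ for the first assertion). Both graphs are deficient, $\pi(\cA)=A$, and $\cA$ has at most $n+\sum_{s\in S}|s|$ vertices. Take $\Delta$ from Lemma \ref{up}, and put $L=\pi(\Delta)$ and $H=B\cap L$.

By Lemma \ref{std}, $L$ has infinite index and $A$ is a free factor of $L$. The bounds for $\|L\|$ and $[B:H]$ follow from Lemmas \ref{up} and \ref{sat}. For $s\in S$, the path from $o$ labeled by $s$ lies in $\cA\subset\Gamma(L)$ and is not closed, so $s\notin L$. It remains to note that $\langle A,H\rangle\le L$.

\smallskip

(b) Let $A=\pi(\cA_n)$ and $B=\pi(\cB_m)$. By Lemma \ref{std}, these subgroups have infinite index, $\|A\|=n$ and $\|B\|=m$. Let $L\ge A$ have infinite index, and let $j=[B:B\cap L]$ be finite. Consider the canonical marking $\sigma$ of $\Gamma(L)$ with respect to $\cB_m$. By Lemma \ref{can}, only finitely many vertices have nonempty marks.

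For nonempty $T\subset V$, let $M(T)$ be the number of vertices $u$ with $\sigma(u)\supset T$, and let $N(T)$ be the number with $\sigma(u)=T$. If $T\subset D_z$, then by (\ref{mark}) the inclusions $T\subset\sigma(u)$ and $T\cdot z\subset\sigma(uz)$ are equivalent, so $M(T)=M(T\cdot z)$. By Lemma \ref{conn}, $M(T)$ depends only on $|T|$. Hence the same is true of
$$N(T)=\sum_{T'\supset T}(-1)^{|T'\setminus T|}M(T').$$
Write $N_k=N(T)$ for $|T|=k\ge 1$.

We show that $N_m\ge n+1$. Since $y\in A$, we have $oy=o$. Together with $1\in\sigma(o)$, this gives $\sigma(o)=V$. As $D_x=D_{x^{-1}}=V$, all the vertices $ox^i$ ($i\in\mathbb Z$) have mark $V$. Suppose that there were at most $n$ of them. Then they would be $o,ox,\dots,ox^{n-1}$. These vertices are fixed by all letters of $X\setminus\{x\}$, because $A\le L$. So they would form a finite $F$-invariant set, which is impossible in the infinite connected graph $\Gamma(L)$.

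Next, $N_k\ge1$ for $1\le k\le m$. Indeed, each set $D_z$ omits at most one vertex, so by (\ref{mark}) the cardinalities of the marks of adjacent vertices differ by at most $1$. A path from $o$ to a vertex with empty mark therefore meets marks of all cardinalities. Thus
$$j=M(\{1\})=\sum_{k=1}^m\binom{m-1}{k-1}N_k\ge 2^{m-1}+n .$$

Likewise, at least $\sum_{k=1}^m\binom mk N_k\ge 2^m-1+n$ vertices have nonempty marks. We check that they lie in $\core(L)$. The pairs $(u,v)$ with $v\in\sigma(u)$, joined by $z$-edges $(u,v)\to(uz,vz)$ for $v\in D_z$, form a finite connected graph with base point $(o,1)$. All its degrees are at least $2$, so by Lemma \ref{std}(d) it is a union of reduced closed paths at $(o,1)$. These paths project to reduced closed paths at $o$ in $\Gamma(L)$. Hence $\|L\|\ge n+2^m-1$. $\Box$

\begin{rk}
If $H$ has finite index in $B$, then $\core(H)$ lies in the preimage of $\core(B)$ under the covering $\Gamma(H)\to\Gamma(B)$. It equals this preimage when all vertices of $\core(B)$ have degree at least $2$, as they do in $\cB_m$. So $\|H\|\le m(n+2^{m-1})$ in Theorem \ref{main}(a), and this bound is exact as well.
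\end{rk}

The next examples show that $[B:H]$ is bounded neither by a function of $\|B\|$ and the rank of $A$, nor by a function of $\|A\|$ and the rank of $B$.

\begin{prop}\label{rank}
Let $p$ be a prime, and let $(A,B)$ be one of the pairs
$$\big(\langle x,y^p\rangle,\ \langle y\rangle\big),\qquad \big(\langle y\rangle,\ \langle x,\,y^2,\,y^{-1}x^py\rangle\big)$$
in $F=F(x,y)$. Then $A$ and $B$ have infinite index, but $\langle A,H\rangle$ has finite index for every $H\le B$ with $[B:H]<p$.
\end{prop}

\proof The cores of the four subgroups visibly have deficit vertices. For the first pair, $\langle A,H\rangle=F$.

For the second pair, consider the orbit $O=oB$ in $\Gamma(\langle A,H\rangle)$. We have $|O|<p$ and $o\in O\cap Oy$. Since $Oy^2=O$, the set $O\cap Oy$ is invariant under $y$. Since $O$ is invariant under $x$ and $y^{-1}x^py$, and $Oy^{-1}=Oy$, the set $O\cap Oy$ is invariant under $x^p$. The order of the permutation induced by $x$ on $O$ is prime to $p$, so on $O$ the letter $x$ acts as a power of $x^p$. Thus $O\cap Oy$ is a nonempty finite $F$-invariant set, and the coset graph is finite.
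\endproof

\section{Applications to actions of free groups}\label{s4}

High transitivity will come from the following variant of \cite[Theorem 6]{BO}, in which we keep track of the size of the graph.

\begin{lemma}\label{ht}
Let $\cA$ be a deficient graph with $n$ vertices, and let $(v_1,\dots,v_k)$ and $(v_1',\dots,v_k')$ be tuples of its vertices, each without repetitions. Then $\cA$ is a subgraph of a deficient graph $\Delta$ with at most $10k^2n$ vertices, in which $v_ig=v_i'$ for some word $g$ and all $i$. At most $2k$ vertices of $\cA$ are incident to new edges.
\end{lemma}

\proof Let $Z$ be the set of all $v_i$ and $v'_i$, and take $w$ from Lemma \ref{escape}. Its length $\ell$ satisfies $1\le\ell\le2kn$. Let $a$ be the last letter of $w$, choose a letter $b\ne a^{\pm1}$, and put $f=wb^\ell$. Let $\cA'\subset\Gamma(\pi(\cA))$ be the union of $\cA$ and the paths labeled by $f$ which start in $Z$. Each of these paths leaves $\cA$ once and does not return.

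For $z\in Z$, no $a$-edge or $a^{-1}$-edge of $\cA'$ starts at $zf$. Indeed, such an edge points away from $\cA$. A reduced path starting in $\cA$ can pass through it only right after the segment from $zw$ to $zf$, which lies in a hanging tree. But $f$ has no subword $b^\ell a^{\pm1}$.

The vertices $v_if$ are distinct, and so are the vertices $v_i'f$. Hence we may join $v_if$ to $v_i'f$, for each $i$, by a new path labeled by $a^2$. The resulting graph $\Delta$ is deficient, since the midpoints of these paths have degree $2$. It has at most $n+2k\cdot 2\ell+k\le10k^2n$ vertices, and $g=fa^2f^{-1}$ is the required word.
\endproof

Now let $A$ be finitely generated of infinite index. Choose $t_0$ so that all vertices of $\core(A)$ are at distance less than $t_0$ from $o$. For $t\ge t_0$, let $\cA(t)$ be the subgraph of $\Gamma(A)$ spanned by the ball of radius $t$. It is deficient, and $\pi(\cA(t))=A$. Its deficit vertices are the $s_A(t)$ vertices at distance $t$. They have degree $1$, and we call them {\it leaves}.

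Suppose that a deficient graph $\Delta$ contains $\cA(t)$, and that at most $E$ leaves are incident to new edges. In $\Gamma(\pi(\Delta))$ every other leaf is still at distance $t$ from $o$, and the trees hanging on it contain $(2r-1)^i$ vertices at distance $t+i$. Therefore
\begin{equation}\label{loss}
\rho(\pi(\Delta))\ \ge\ \frac{s_A(t)-E}{s(t)}\ \ge\ \rho(A)-\frac{E}{s(t)} .
\end{equation}

\begin{lemma}\label{dens}
Let $A$ and $B$ be finitely generated subgroups of infinite index in $F$, and let $\varepsilon>0$. There is a finitely generated subgroup $L\ge A$ of infinite index such that $[B:B\cap L]<\infty$ and $\rho(L)\ge\rho(A)-\varepsilon$.
\end{lemma}

\proof Take the canonical marking of $\Gamma(A)$ with respect to $\cB=\core(B)$. Let $E_t$ be the number of leaves of $\cA(t)$ with nonempty marks. Lemma \ref{escape}, applied to all vertices of $\cB$, gives a reduced word $w_0$ which is not readable from any vertex of $\cB$. Put $\ell=|w_0|+1$.

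A leaf with nonempty mark is the end of a reduced path from $o$ whose label is readable in $\cB$, and hence does not contain $w_0$. The last $t-t_0$ edges of this path form the unique outward path which leads to this leaf from the sphere of radius $t_0$. From any vertex outside $\core(A)$ there are $(2r-1)^\ell$ outward paths of length $\ell$. At least one of them has a label ending in $w_0$, because only two of the $2r\ge4$ letters are prohibited in the first position. Consequently,
$$E_t\le s_A(t)\big(1-(2r-1)^{-\ell}\big)^{\lfloor (t-t_0)/\ell\rfloor}.$$
Choose $t$ so large that $E_t<s_A(t)$ and $E_t\le\varepsilon s(t)$.

Restrict the marking to $\cA(t)$. Add isolated marked vertices so that all subsets of $V$ occur as marks equally often, and complete the graph by Lemma \ref{compl}. Then delete all the added edges which are not active, and let $\Delta$ be the component of $o$. This graph is saturated and contains $\cA(t)$. The leaves with empty marks still have degree $1$; in particular, $\Delta$ is deficient. By Lemma \ref{sat} and (\ref{loss}), we may take $L=\pi(\Delta)$.
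\endproof

Two observations from \cite{O} will be used in both constructions below. First, an ascending union $R$ of subgroups of infinite index in $F$ has infinite index, because subgroups of finite index are finitely generated. Second, if $[B:B\cap R]<\infty$ for all finitely generated $B$ of infinite index, then (2) holds, because the $B$-orbit of $Rg$ has $[gBg^{-1}:gBg^{-1}\cap R]$ elements.

\medskip

{\bf Proof of Theorem \ref{growth}.} List in one sequence all finitely generated subgroups of infinite index and all tuples $(g_1,\dots,g_k,g_1',\dots,g_k')$ of elements of $F$, $k\ge1$. We construct finitely generated subgroups $A=R_0\le R_1\le\dots$ of infinite index with $\rho(R_i)\ge\rho(R_{i-1})-2^{-i}\varepsilon$.

If the $i$-th term is a subgroup $B$, we obtain $R_i$ by applying Lemma \ref{dens} to $R_{i-1}$ and $B$. Suppose that it is a tuple such that the cosets $R_{i-1}g_j$ are distinct and the cosets $R_{i-1}g_j'$ are distinct. Take a ball of radius $t$ in $\Gamma(R_{i-1})$ as above, so large that it contains all these cosets and $2k/s(t)\le2^{-i}\varepsilon$. Apply Lemma \ref{ht} to this ball and put $R_i=\pi(\Delta)$. The inequality for the density follows from (\ref{loss}), and $R_ig_jg=R_ig'_j$ for some $g\in F$ and all $j$. For any other tuple, put $R_i=R_{i-1}$.

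The subgroup $R=\bigcup R_i$ has infinite index, and the action on its cosets satisfies (2). It satisfies (1) because elements which lie in distinct cosets of $R$ lie in distinct cosets of every $R_i$. For fixed $t$, the equalities between cosets of words of length at most $t$ are the same for $R$ and for $R_i$ when $i$ is large. So $s_R(t)=s_{R_i}(t)\ge(\rho(A)-\varepsilon)s(t)$, as required. $\Box$

\medskip

{\bf Proof of Theorem \ref{orbits}.} (a) Let $c_m$ be the number of subgroups $B$ of infinite index with $\|B\|=m$. A graph on $\{1,\dots,m\}$ is given by $r$ partial injections, and there are at most $2^m m!$ choices for each of them. A connected graph has no nontrivial label-preserving automorphism fixing the base point. So each core gives $(m-1)!$ different graphs on this set with base point $1$, and
$$c_m\le 2^{rm}\,m\,(m!)^{r-1}.$$

Enumerate all tuples $(g_1,\dots,g_k,g_1',\dots,g_k')$ of reduced words. We construct deficient graphs $\Delta_0\subset\Delta_1\subset\dots$, where $\Delta_0$ is a single vertex. At stage $m$, we start with $\Delta_{m-1}$ and apply Lemma \ref{up} successively for the cores of all $c_m$ subgroups just counted. Call a tuple {\it eligible} if $10k^2\le m$, its words are readable from $o$ in the graph so obtained, the vertices $og_j$ are distinct, and the vertices $og_j'$ are distinct. Apply Lemma \ref{ht} to the first eligible tuple not treated at earlier stages, if there is one. The result is $\Delta_m$.

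The number $n_m$ of vertices of $\Delta_m$ satisfies $n_m\le m(n_{m-1}+2^mc_m)$. Put $C=2^{r+4}$. Since $r\ge2$ and $m^2\le4^m$, induction gives
$$n_m\le\big(C^{m-1}+2^{(r+3)m}\big)(m!)^{r-1}\le C^m(m!)^{r-1}.$$
The subgroup $R=\bigcup\pi(\Delta_m)$ has infinite index, and $\omega_R(m)\le n_m$ by Lemma \ref{sat}. In particular, (2) holds.

Every reduced word $g$ is readable from the base point in the core of a cyclic subgroup $\langle gzg^{-1}\rangle$, where the letter $z$ is chosen so that $gzg^{-1}$ is reduced. By Lemma \ref{sat}, $g$ is readable from $o$ in $\Delta_m$ for all large $m$. So if the cosets $Rg_j$ are distinct and the cosets $Rg_j'$ are distinct, then the tuple is eligible at all late stages. It has finitely many predecessors, and hence it is eventually treated. This proves (1).

\smallskip

(b) Let $m$ be large. We may assume that $N=\omega_R(m)$ is finite. Put $d=\lceil\log m\rceil$ and $q=\lfloor m/d\rfloor\ge5$. Choose a subgroup $U$ of index $d$ in $F$ and a spanning tree of $\Gamma(U)$. The remaining edges $e_0,\dots,e_l$, where $l=d(r-1)$, give a free basis $z_0,\dots,z_l$ of $U$. Put $U_0=\langle z_1,\dots,z_l\rangle$.

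Let $\Phi$ be the set of homomorphisms from $U_0$ to the alternating group $\Alt(q)$ which send $z_1,z_2$ to a fixed pair of generators. It has $h=(q!/2)^{l-2}$ elements. Their kernels are distinct, since two epimorphisms with the same kernel differ by an automorphism of $\Alt(q)$.

For $\varphi\in\Phi$, define a graph $\cB_\varphi$ over the alphabet $\{z_0,\dots,z_l\}$. Its vertices are $1,\dots,q$, with base point $1$. The letter $z_i$ acts as $\varphi(z_i)$ for $i\ge1$, and $z_0$ labels a loop at each vertex except $q$. This graph is deficient, so it defines a subgroup $B_\varphi$ of infinite index in $U$. Replace each vertex of $\cB_\varphi$ by a copy of the spanning tree, and each $z_i$-edge by a copy of $e_i$ joining the corresponding trees. This gives a graph over $X$ which represents $B_\varphi$. Hence $\|B_\varphi\|\le dq\le m$, and $[B_\varphi:B_\varphi\cap R]\le N$.

Let $\Omega$ be the coset graph of $R\cap U$ in $U$ over the alphabet $\{z_0,\dots,z_l\}$. It is infinite. Let $\sigma_\varphi$ be its canonical marking with respect to $\cB_\varphi$. By Lemma \ref{can}, at most $qN$ vertices have nonempty marks. By (\ref{mark}), the cardinalities of the marks of adjacent vertices differ by at most $1$, and
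\begin{equation}\label{equiv}
\sigma_\varphi(ug)=\sigma_\varphi(u)\varphi(g)\qquad\text{for } g\in U_0 .
\end{equation}

Fix a simple path in $\Omega$ which starts at $o$ and has $qN+1$ vertices. For each $\varphi$, the first vertex has a nonempty mark and some vertex has an empty mark. So one of the first $qN$ vertices has a one-element mark. It follows that there are a vertex $u$ and distinct $\varphi_1,\dots,\varphi_t\in\Phi$, with $t\ge h/(qN)$, such that all $\sigma_{\varphi_i}(u)$ are one-element sets.

We use P.~Hall's lemma \cite{H}: if $t$ epimorphisms of a group onto a finite nonabelian simple group $G$ have distinct kernels, then the induced homomorphism to $G^t$ is onto. By this lemma and (\ref{equiv}), the orbit $uU_0$ has at least $q^t$ vertices. All of them have nonempty $\sigma_{\varphi_1}$-marks. Thus $q^t\le qN$, so $t\le1+\log N$ and
$$h\le qN(1+\log N).$$
Therefore $N\ge h/(q(1+\log h))$. Finally, $dq=m-O(\log m)$, $\log q=\log m-O(\log\log m)$ and $q\log q\le m$. Hence
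$$\log h=\big(d(r-1)-2\big)\big(q\log q-O(q)\big)=(r-1)m\log m-O(m\log\log m),$$
and the same lower estimate holds for $\log N$. $\Box$

\begin{rk}
Theorem \ref{orbits} determines the leading term of the smallest possible $\log\omega_R(m)$, but not the second term. We do not know whether $O(m\log\log m)$ can be replaced by $O(m)$ in part (b). The actions in Theorems \ref{growth} and \ref{orbits}(a) come from different constructions, and the smallest possible rate of growth of $\omega_R$ for an action of maximal growth remains to be found.
\end{rk}

\end{document}
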